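\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\cf}{cf}

\title{Large edge-flames in rooted digraphs of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz proved that a finite digraph with a root $r$ has a spanning subdigraph that retains every local edge-connectivity from $r$ and in which each indegree equals the corresponding connectivity. Jo\'o asked whether the Erd\H os--Menger form of this theorem holds for infinite digraphs. We show that it does, with no restriction on the size or the structure of the digraph. Every rooted digraph $D$ has a spanning subdigraph $F$ that contains, for each $v\neq r$, a system of edge-disjoint $r\to v$ paths which covers all edges of $F$ entering $v$ and has a transversal that is an $r$--$v$ cut of $D$. The vertex version, conjectured by Jo\'o for digraphs of any size, is a consequence.
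\end{abstract}

\section{Introduction}

Suppose that we delete edges from a digraph $D=(V,E)$ with root $r$ and wish to retain the local edge-connectivity $\lambda_D(r,v)$ for every $v\in V-r$. Then $v$ has to keep at least $\lambda_D(r,v)$ ingoing edges. In a finite digraph no vertex needs more.

\begin{thm}[Lov\'asz \cite{Lov}]\label{lovasz}
Every finite digraph $D$ with root $r$ has a spanning subdigraph $F$ with $\lambda_D(r,v)=\lambda_F(r,v)=|\inn_F(v)|$ for all $v\in V-r$.
\end{thm}

As in the case of Menger's theorem \cite{AB}, an equality of infinite cardinals says little, and the right infinite statement is structural. A spanning subdigraph $F$ of $D$ is a \textbf{flame} if, for every $v\in V-r$, the edges of $F$ entering $v$ are the last edges of a system of edge-disjoint $r\to v$ paths in $F$. It is \textbf{large} if, for every $v\in V-r$, it contains a system of edge-disjoint $r\to v$ paths from which one can select one edge per path so that the selected edges meet every $r\to v$ path of $D$. Internally disjoint paths lead to the analogous notion of a large vertex-flame.

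Jo\'o \cite{Joo} proved that every countable rooted digraph has a large vertex-flame. He conjectured that countability is unnecessary \cite[Conjecture 4.1]{Joo}, and he asked the stronger question whether every rooted digraph has a large flame \cite[Question 4.4]{Joo}. Erde, Gollin and Jo\'o \cite{EGJ} then showed that in a countable digraph every vertex-flame extends to a large one, and Gut and Jo\'o \cite{GJ} found large vertex-flames in digraphs of size $\aleph_1$. For the edge version, which is the original setting of Theorem \ref{lovasz}, Jo\'o and Tao \cite{JT} settled acyclic digraphs without backward-infinite paths. They conjectured that every rooted digraph has a large flame, and even one that includes any given flame. We answer Jo\'o's question in full.

\begin{thm}\label{main}
Every rooted digraph $D$ has a large flame. It can be chosen to include any given flame $F_0\subseteq D$ whose indegrees are finite.
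\end{thm}

\begin{cor}\label{vertex}
Every rooted digraph has a large vertex-flame.
\end{cor}

The rest of this section describes the strategy and fixes notation. Section 2 states three lemmas and deduces Theorem \ref{main} from them. Their proofs occupy Section 3, and Section 4 contains two open problems.

\begin{rem}
Corollary \ref{vertex} follows by the reduction in \cite[Remark 1.3]{Joo}. Replace each $v\neq r$ by an edge $t_vh_v$, where $t_v$ receives the ingoing and $h_v$ the outgoing edges of $v$. Edge-disjoint $r\to t_v$ paths correspond to internally disjoint $r\to v$ paths. Hence the original edges in a large flame of the new digraph form a large vertex-flame.
\end{rem}

\begin{rem}
By Pym's theorem (Theorem \ref{pym}), in a large flame one path-system can serve for both properties at $v$. This gives the formulation in the abstract.
\end{rem}

\subsection{The proof strategy informally}

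Following Lov\'asz and Jo\'o, we visit the vertices one by one. At $v$ we choose a path-system, delete the ingoing edges of $v$ that it does not use, and protect its edges from later deletion. For this to continue, the protected edges at each later vertex must be coverable by disjoint paths from $r$. In the edge version a single path-system can put arbitrarily many edges on one vertex, and the demands of two such systems may be incompatible.

We therefore protect less than is eventually needed. A deletion at $v$ is justified by a \emph{bubble}, a set whose ingoing edges can all be linked to $v$. We use the largest bubble for which this can be done \emph{lightly}, with fewer than $\kappa$ paths through every other vertex, and we protect only the paths inside it. No paths from $r$ to the bubble are reserved. They are recovered at the end from two facts. First, a largest light bubble remains largest under deletions that are justified by light bubbles. Second, any $\kappa$ edges entering a largest light bubble can be reached from $r$ by disjoint paths (Theorem \ref{light}). The second fact is a linkability criterion in the spirit of the transversal theorems in \cite{PS,ANS}.

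We treat the vertices in increasing order of their connectivity $\kappa$ from $r$, in groups of size at most $\kappa$. For uncountable $\kappa$ we must first arrange that all small sets of ingoing edges are coverable. For singular $\kappa$ the bubbles have to grow in stages, and we finish with an argument in the style of Shelah's singular compactness theorem \cite{She}.

Bubbles, their unions, their relation to largeness and the use of a maximal quasi-flame are due to Jo\'o \cite{Joo}; for edge versions of the first three see \cite{JT}. Elementary submodels were applied to flames in \cite{GJ}.

\subsection{Notation}

Digraphs may have parallel edges but no loops, and the root $r$ has no ingoing edges. We identify spanning subdigraphs with their edge sets. The sets of edges of $L$ entering and leaving a vertex set $X$ are $\inn_L(X)$ and $\out_L(X)$. Paths are finite and directed. Trails that arise by concatenation are tacitly shortened to paths. A \textbf{linkage} is a set of pairwise edge-disjoint paths. The \textbf{load} of a linkage or an edge set at a vertex $x$ is the number of its edges that enter $x$.

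Let $A$ be a set of vertices, regarded as roots, and let $v\notin A$. The largest size of a linkage from $A$ to $v$ in $L$ is $\lambda_L(A,v)$. A set $I\subseteq\inn_L(v)$ is \textbf{linkable} from $A$ if it is the set of last edges of such a linkage. A \textbf{quasi-flame} is a rooted digraph in which every finite set of edges with a common head is linkable from $r$. For a set $X\ni v$ disjoint from $A$, the digraph $L/X$ arises by contracting $X$ to $v$. We call $X$ \textbf{fillable} if $\inn_L(X)$ is linkable from $A$ in $L/X$.

A set $X\ni v$ disjoint from $A$ is a \textbf{$v$-bubble} of $L$ over $A$ if $L$ has a linkage of paths ending at $v$ whose set of first edges is $\inn_L(X)$. Such a linkage is a \textbf{witness}. Its paths stay in $X$ after their first vertices. Let $b$ assign an infinite cardinal to each vertex. A witness is \textbf{$b$-light} if its load at every $x\neq v$ is less than $b(x)$, and a bubble is $b$-light if it has such a witness. A cardinal stands for the corresponding constant function, and $c^+$ denotes the function $x\mapsto c(x)^+$. We call $v$ \textbf{$b$-reduced} if $\{v\}$ is the only $b$-light $v$-bubble.

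Let $L\subseteq G$. A \textbf{certificate} in $L$ for an edge of $G\setminus L$ with head $y$ is a $y$-bubble of $L$ that contains the tail of the edge, together with a witness.

For an infinite cardinal $\sigma$, a \textbf{$\sigma$-model} is an elementary submodel $M$ of a sufficiently large $H(\chi)$ with $|M|=\sigma$ and $\sigma\subseteq M$ (see \cite{Sou}). An element of $M$ of size at most $\sigma$ is a subset of $M$, and a larger one has $\sigma$ members in $M$. If a linkage is an element of $M$, then each of its paths has all or none of its edges in $M$.

\section{The proof of the main result}

We need the following three lemmas, which are proved in Section 3.

\begin{lem}\label{quasi}
For every flame $F_0$ in a rooted digraph $D$ there is a quasi-flame $Q$ with $F_0\subseteq Q\subseteq D$ and the following property. If $L\subseteq Q$ and every edge of $Q\setminus L$ has a certificate in $L$ over $\{r\}$, then $L$ is large in $D$.
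\end{lem}

\begin{lem}\label{persist}
Let $L\subseteq G$ and $v\notin A$. Suppose that a certificate in $L$ over $A$ is given for every edge of $G\setminus L$ not entering $v$. Let $K$ be the set of edges of their witnesses that enter $v$.
\begin{enumerate}
\item[(i)] If $\tau$ is infinite, $|K|<\tau$ and $\lambda_{G-v}(A,x)\geq\tau$, then $\lambda_{L-v}(A,x)\geq\tau$.
\item[(ii)] If $K$ is finite and all finite subsets of $\inn_G(v)$ are linkable from $A$ in $G$, then all finite subsets of $\inn_L(v)$ are linkable from $A$ in $L$.
\end{enumerate}
\end{lem}

\begin{lem}\label{block}
Let $\kappa$ be infinite and let $G$ be a digraph with at most $\kappa$ vertices and edges. Let $A$ and $U$ be disjoint vertex sets, and let $O\subseteq G$ have finite load at every vertex. Suppose that for every $v\in U$ we have $\lambda_G(A,v)=\kappa$ and all finite subsets of $\inn_G(v)$ are linkable from $A$. Then there is an $F$ with $O\subseteq F\subseteq G$ such that
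\begin{enumerate}
\item[(i)] every edge of $G\setminus F$ has its head in $U$ and has a certificate in $F$ over $A$;
\item[(ii)] $\inn_F(v)$ is linkable from $A$ in $F$ for every $v\in U$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Q$ from Lemma \ref{quasi}. The \emph{level} of $v\neq r$ is $\lambda_D(r,v)$. Let $A_\kappa$ consist of $r$ and the vertices of level greater than $\kappa$. Starting from $L=Q$, we delete edges and declare vertices \emph{finished} by transfinite recursion. Initially the finished vertices are $r$ and those of finite level. Their indegrees in $Q$ are finite. We never delete an edge of $F_0$ or an edge whose head is already finished, and we maintain two conditions.
\begin{enumerate}
\item Every edge of $Q\setminus L$ has a finished head and has a certificate in $L$ over $\{r\}$ whose witness uses only edges with finished heads.
\item If $v$ is finished and has infinite level $\kappa$, then $\inn_L(v)$ is linkable from $A_\kappa$ by at most $\kappa$ paths that use only edges with finished heads.
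\end{enumerate}
The paths in these conditions never lose an edge, so limit steps cause no difficulty. By the first condition $L$ is always large. In particular $\lambda_L(r,v)$ is the level of $v$.

Let $\kappa$ be the least level of an unfinished vertex. Take $\kappa$-models $M_0\in M_1\in\cdots$ such that $M_0$ contains the objects defined so far and an unfinished vertex of level $\kappa$. Put $M=\bigcup_{n<\omega}M_n$. Let $G=L\cap M$, on the vertex set $V\cap M$. Let $A=A_\kappa\cap M$, and let $U$ be the set of unfinished vertices of level $\kappa$ in $M$. Every vertex of $G$ outside $A\cup U$ is finished, so all its ingoing edges in $L$ belong to $M$. Lemma \ref{persist}(ii) with $K=\varnothing$ and elementarity show that $G$, $A$ and $U$ satisfy the assumptions of Lemma \ref{block}.

We next choose $O$. An \emph{$n$-jump} is a path of $L$ between two distinct vertices of $M_n$ that has no edge and no inner vertex in $M_n$. Suppose that there is an $n$-jump from $y$ to $y'$. A maximal family of internally disjoint $y\to y'$ paths, chosen in $M_n$, then has more than $\kappa$ members, since otherwise the jump could be added to it. Its members outside $M_n$ are $n$-jumps, and $\kappa$ of them lie in $M_{n+1}$. By a recursion of length $\kappa$, select $\kappa$ of these jumps for every such triple $(n,y,y')$, so that no two selected paths share an inner vertex. Let $O$ consist of $F_0\cap M$ and all edges of the selected jumps except their last ones.

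Apply Lemma \ref{block} to obtain $F$. Delete from $L$ the edges of $G\setminus F$ and all edges outside $M$ with head in $U$. Call the result $L'$ and declare the vertices of $U$ finished. No edge of $F_0$ is lost, because its indegrees are finite. Every edge of $L'$ with head in $V(G)\setminus A$ belongs to $F$, so bubbles of $F$ over $A$ are bubbles of $L'$. It remains to find certificates for the deleted edges outside $M$.

Let $v\in U\cap M_n$, and let $Z$ be the set of vertices from which $v$ can be reached in $L$ without using an edge of $M_n$. It contains the tails of the edges in question at $v$. The model $M_n$ includes an $r$--$v$ cut of $L$ of size $\kappa$, and every vertex of $A_\kappa$ can be reached from $r$ avoiding this cut. Hence $Z\cap A_\kappa=\varnothing$. Let $B$ be the largest $v$-bubble of $F$ over $A$. It exists, and no edge of $G\setminus F$ enters it, by Corollary \ref{largest} below.

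We claim that $Z\cap M\subseteq B$. Let $Z_d$ be the set of vertices $z$ that have a path to $v$ in $G$ with no edge in $M_n$ and with at most $d$ vertices after $z$ in $M_n$. Then $Z_0=\{v\}$, and $Z\cap M=\bigcup_{d<\omega}Z_d$ by elementarity. Assume $Z_{d-1}\subseteq B$. An edge of $F$ entering $B\cup Z_d$ either enters $B$ or has a head $y\in (Z_d\setminus B)\cap M_n$. Such a $y$ has $\kappa$ selected $n$-jumps to some $y'\in Z_{d-1}$, and they run in $Z_d$. Their initial segments up to the first vertex in $B$ lie in $F$, since $O\subseteq F$ and no edge of $G\setminus F$ enters $B$. At most $\kappa$ edges of $F$ enter $y$. We can therefore continue the edges entering $B\cup Z_d$ along distinct segments of this kind and then along a witness for $B$. Thus $B\cup Z_d$ is a bubble, and the claim follows.

Every edge of $L$ entering $Z$ belongs to $M_n$, so its head lies in $B$. Consequently $\inn_{L'}(B\cup Z)\subseteq\inn_F(B)$. Hence $B\cup Z$, with part of a witness for $B$, is the required certificate. This completes the recursion.

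The final $L$ is large and includes $F_0$. If $v$ has finite level $k$, then its indegree is at most $k$ and $L$ has $k$ edge-disjoint $r\to v$ paths. If $v$ has infinite level $\kappa$, take the paths from the second condition. Each $x\in A_\kappa-r$ is the end of more than $\kappa$ edge-disjoint paths from $r$ in $L$, and at most $\kappa$ of them pass through $v$. So we can extend our paths back to $r$ one at a time, keeping them edge-disjoint. Hence $L$ is a flame.
\end{proof}

\section{Proof of the lemmas}

\subsection{Preliminaries}

We use two known theorems in their edge forms, which follow from the vertex forms by passing to the line digraph (compare \cite[Section 2]{JT}).

\begin{thm}[Aharoni and Berger \cite{AB}]\label{menger}
In every digraph, for $v\notin A$ there are a linkage from $A$ to $v$ and an $A$--$v$ cut that consists of exactly one edge from each of its paths.
\end{thm}

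The vertices that reach $v$ without using this cut form a fillable $v$-bubble over $A$. We mostly use the theorem in this form.

\begin{thm}[Pym \cite{Pym}]\label{pym}
If $\cP$ and $\cR$ are linkages of $s\to t$ paths, then their union contains a linkage of $s\to t$ paths that uses all first edges of $\cP$ and all last edges of $\cR$.
\end{thm}

Suppose that $\cP$ is a witness for a $v$-bubble $X$ over $A$ and that $\cR$ links $K\subseteq\inn(v)$ from $A$. Contract the complement of $X$ and apply the theorem to $\cP$ and the terminal segments of $\cR$. This shows that the union of $\cP$ and $\cR$ contains a witness for $X$ that uses all of $K$.

We also use augmenting paths in the usual way. The \emph{residual digraph} of a linkage $\cP$ of paths starting at $r$ arises by reversing the edges of $\cP$. Given a residual path from $r$ to $u$, we can reroute the finitely many paths of $\cP$ that it meets and gain one more path, which ends at $u$. If $Y$ is the set of vertices not reachable from $r$ in the residual digraph, then $\cP$ uses every edge entering $Y$ and no edge leaving $Y$.

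Finally, given two linkages, call two of their paths adjacent if they share an edge. The \emph{components} of this adjacency relation are countable, and distinct components have no common edge.

\subsection{Uniting light bubbles}

The next lemma is Jo\'o's lemma on uniting bubbles \cite[Lemma 3.5]{Joo}, with the loads taken into account. Taking $b$ large enough makes the lightness condition void.

\begin{lem}\label{union}
For $\alpha<\delta$, let $X_\alpha$ be a $v_\alpha$-bubble over $A$ with a $b$-light witness $\cP_\alpha$. Assume that $v_\alpha\in X_{<\alpha}:=\bigcup_{\beta<\alpha}X_\beta$ for all $\alpha>0$. Then $X_{<\delta}$ is a $v_0$-bubble with a $b$-light witness each of whose paths ends with a path of $\cP_0$.
\end{lem}

\begin{proof}
Call $X_\alpha\setminus X_{<\alpha}$ the $\alpha$th layer. An edge that enters $X_{<\delta}$ at the $\alpha$th layer enters $X_\alpha$. If $\alpha>0$, follow its path in $\cP_\alpha$ until it first enters $X_{<\alpha}$, say by an edge $f$ with head in the $\beta$th layer. Then $f$ enters $X_\beta$, and we continue along its path in $\cP_\beta$. The indices decrease, so this route ends with a path of $\cP_0$.

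A route that uses an edge with head in the $\beta$th layer has followed the unique path of $\cP_\beta$ through that edge from its first edge on. Thus routes can be traced backwards uniquely, and they are edge-disjoint. Their load at a vertex of the $\beta$th layer is at most that of $\cP_\beta$. For $\beta>0$ this layer does not contain $v_\beta$, so the routes form a $b$-light witness.
\end{proof}

\begin{cor}\label{largest}
There is a largest $b$-light $v$-bubble $X$ of $L$ over $A$. It includes every $b$-light $y$-bubble over $A$ with $y\in X$, and $v$ is $b$-reduced in $L/X$. The largest of all $v$-bubbles over $A$ is fillable.
\end{cor}

\begin{proof}
The first two assertions follow from Lemma \ref{union}. A $b$-light witness in $L/X$ can be continued along a $b$-light witness for $X$, which gives the third. For the last, apply Theorem \ref{menger} after contracting the largest bubble.
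\end{proof}

\begin{lem}\label{stable}
Let $X$ be the largest $b$-light $v$-bubble of $L$ over $A$, and let $L'\subseteq L$ contain a $b$-light witness for it. Suppose that every edge of $L\setminus L'$ with head outside $A$ has a $b$-light certificate in $L'$ over $A$. Then $X$ is also the largest $b$-light $v$-bubble of $L'$ over $A$.
\end{lem}

\begin{proof}
The largest such bubble $Y$ of $L'$ includes $X$. By Corollary \ref{largest}, no edge of $L\setminus L'$ enters $Y$. So $Y$ is a $b$-light bubble of $L$, and $Y=X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quasi}]
We adapt the proof of \cite[Lemma 2.1]{Joo}. By Zorn's lemma there is a maximal quasi-flame $Q$ with $F_0\subseteq Q\subseteq D$. Let $L$ be as in the statement. Let $B$ be the largest $v$-bubble of $L$ and let $\cP$ be a linkage that fills it. By Corollary \ref{largest}, $\inn_Q(B)=\inn_L(B)$.

Suppose that an edge $e\in D\setminus Q$ with head $v$ has its tail $u$ outside $B$. Consider the residual digraph of $\cP$ in $L$, restricted to $V\setminus B$. If $u$ were unreachable, then $B$ and the unreachable vertices would form a larger bubble. So we can augment, and obtain a linkage that fills $B$ and has one further path ending at $u$. Any finite $J\subseteq\inn_Q(v)$ is linkable in $Q$. Attach to our linkage the terminal segments of the corresponding paths, taken from their last edges entering $B$, and attach $e$ at $u$. This links $J+e$. Thus $Q+e$ is a quasi-flame, contrary to the choice of $Q$.

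Hence every edge of $D\setminus L$ has a certificate in $L$. By Corollary \ref{largest}, $\inn_D(B)=\inn_L(B)$. Joining $\cP$ to a witness for $B$ shows that $L$ is large at $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{persist}]
Let $Y$ be a vertex set disjoint from $A+v$. Enlarge it transfinitely by adding $X-v$ whenever $X$ is the certificate of an edge whose head lies in the current set. Let $Y^*$ be the result. Every edge of $G-v$ entering $Y^*$ belongs to $L$. Route these edges as in Lemma \ref{union}, stopping as soon as $Y$ or $v$ is reached. The routes are edge-disjoint. If $K^*$ is the set of edges of $K$ with tail in $Y^*\setminus Y$, we obtain
\[ |\inn_{G-v}(Y^*)|\leq|\inn_{L-v}(Y)|+|K^*|. \]
Applying this to a set $Y\ni x$ with $|\inn_{L-v}(Y)|<\tau$ proves (i).

For (ii), suppose that a finite $J\subseteq\inn_L(v)$ is not linkable in $L$. By Menger's theorem we can choose $Y$ so that more than $|\inn_{L-v}(Y)|$ edges of $J$ have their tails in $Y$. Then more than $|\inn_{G-v}(Y^*)|$ edges of the finite set $J\cup K^*$ have their tails in $Y^*$. This set is not linkable in $G$, a contradiction.
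\end{proof}

\subsection{Linkability in the absence of light bubbles}

In this subsection a digraph of arbitrary size, a root set $A$ and a vertex $v\notin A$ are fixed. The edges leaving $v$ are irrelevant, and we delete them. Call $I\subseteq\inn(v)$ \textbf{$\sigma$-free} if there is a parameter $p$ such that, for every $\sigma$-model $M$ containing $p$, the set $I\cap M$ is linkable by paths whose edges lie in $M$. Every subset of a $\sigma$-free set that has size at most $\sigma$ is linkable.

\begin{thm}\label{light}
Let $\sigma$ be an infinite cardinal and let $v$ be $\sigma$-reduced. Then every set of at most $\sigma$ edges entering $v$ is linkable. If $\sigma$ is uncountable, then $\inn(v)$ is $\sigma$-free.
\end{thm}

The proof treats successor cardinals, uncountable limit cardinals and $\omega$ separately.

Let $c$ assign an infinite cardinal to each vertex. A \textbf{$c$-virtual linkage} for $I\subseteq\inn(v)$ is a linkage $\Phi$, together with a well-ordered set of \textbf{hubs} outside $A+v$, with the following properties.
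\begin{itemize}
\item Every path starts in $A$ or at a hub, and ends at $v$ or at a hub. A path between two hubs ends at the later one.
\item The paths ending at $v$ have $I$ as their set of last edges.
\item Each hub $h$ is the end of $c(h)$ paths, and the load at every $x\neq v$ is at most $c(x)$.
\end{itemize}
There is no restriction on the number of paths that start at a hub.

\begin{lem}\label{compact}
\begin{enumerate}
\item[(i)] If $I$ has a $c$-virtual linkage and $c\geq\theta$ everywhere, then $I$ is $\theta$-free.
\item[(ii)] If $\sigma$ is singular and the assumption of (i) holds for cofinally many $\theta<\sigma$, then $I$ is $\sigma$-free.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a $\theta$-model containing the virtual linkage $\Phi$. Let $M'\subseteq M$ be either empty or an elementary submodel of size less than $\theta$ that contains $\Phi$. Consider the paths of $\Phi$ whose edges lie in $M\setminus M'$. There are at most $\theta$ of them, and every hub in $M$ is the end of $\theta$ of them. To each one that starts at a hub, assign injectively one that ends at this hub. Now extend backwards those that end at $v$. This terminates because the hubs are well-ordered. So $I\cap(M\setminus M')$ is linkable by edges of $M\setminus M'$. Taking $M'=\varnothing$ proves (i).

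For (ii), choose a cofinal sequence of suitable $\theta_i$ $(i<\cf\sigma)$ with $\theta_i>\cf\sigma+\sum_{j<i}\theta_j$, and corresponding virtual linkages $\Phi_i$. A $\sigma$-model containing this sequence is the union of an increasing chain of $\theta_i$-models $M_i$, each containing all the $\Phi_j$. Apply the previous paragraph to $\Phi_i$, $M_i$ and $\bigcup_{j<i}M_j$, and take the union of the resulting linkages.
\end{proof}

The second assertion of the next lemma is Theorem \ref{light} for successor cardinals.

\begin{lem}\label{virtual}
If $v$ is $c^+$-reduced, then $\inn(v)$ has a $c$-virtual linkage. If moreover $c$ is constant with value $\theta$, then $\inn(v)$ is $\theta^+$-free.
\end{lem}

\begin{proof}
We construct a strictly decreasing sequence of sets $Y_\alpha\ni v$. It starts with the complement of $A$, takes intersections at limits and ends with $\{v\}$.

Suppose $Y_\alpha\neq\{v\}$. Split every $x\in Y_\alpha-v$ into a vertex $x^-$ with the ingoing edges of $x$ and a vertex $x^+$ with the outgoing ones, and add $c(x)$ parallel edges from $x^-$ to $x^+$. Let $B$ be the largest $v$-bubble of this digraph over the complement of $Y_\alpha$. By maximality, $x^-\in B$ implies $x^+\in B$. Put
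\[ Y_{\alpha+1}=\{v\}\cup\{x: x^-\in B\},\qquad H_\alpha=\{x: x^+\in B,\ x^-\notin B\}. \]
We have $Y_{\alpha+1}\neq Y_\alpha$, since otherwise $Y_\alpha$ would be a $c^+$-light bubble. Call $Y_\alpha\setminus Y_{\alpha+1}$ the $\alpha$th layer. Let $E_\alpha$ be the set of edges entering $Y_{\alpha+1}$ whose tails are not in $H_\alpha$.

A linkage that fills $B$ yields a linkage $\cQ_\alpha$ in the original digraph. Its paths start with edges entering $Y_\alpha$ and have their inner vertices in the $\alpha$th layer. One path ends with each edge of $E_\alpha$, and $c(h)$ paths end at each $h\in H_\alpha$. The load at every vertex $x$ of the layer is at most $c(x)$.

Let $e$ enter $Y_\alpha$. If its tail lies neither in $A$ nor in any $H_\beta$, then it lies in a layer $\beta<\alpha$, and $e$ is the last edge of a path of $\cQ_\beta$. The first edge of that path enters $Y_\beta$, and we can repeat. After finitely many steps we arrive in $A$ or in some $H_\beta$. Extend in this way the edges of $\inn(v)$ and all paths of the $\cQ_\alpha$ that end in $H_\alpha$. Each edge used has a unique forward continuation, so the extended paths are edge-disjoint. They form a $c$-virtual linkage whose hubs are the elements of the sets $H_\alpha$, ordered first by $\alpha$.

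For the second assertion we show that every $h\in H_\alpha$ has a linkage $\cQ^h$, running in the $\alpha$th layer in the same way, in which one path ends with each edge of $E_\alpha$ and \emph{more than} $c(h)$ paths end at $h$. In the split digraph, contract $B+h^-$ and take a fillable bubble $X\supseteq B+h^-$ by Theorem \ref{menger}. By Theorem \ref{pym}, applied with the linkage that fills $B$, we may choose its witness to use all edges of $\inn(B)$ other than the parallel edges at $h$. If at most $c(h)$ of its paths ended at $h^-$, we could continue these along the parallel edges, and then continue all paths along a witness for $B$. Then $X$ would be a $v$-bubble larger than $B$. So more than $c(h)$ paths end at $h^-$. Prefixing a linkage that fills $X$, and discarding the paths to other hubs, gives $\cQ^h$.

Now let $c=\theta$, let $M$ be a $\theta^+$-model containing the whole construction, and let $\alpha\in M$. Let $\cQ$ consist of the paths of $\cQ_\alpha$ that end with an edge of $E_\alpha$. For $h\in H_\alpha\cap M$, the model $M$ contains $\theta^+$ components of $\cQ$ and $\cQ^h$ in which some path ends at $h$. In such a component we may replace the paths of $\cQ$ by those of $\cQ^h$. This keeps the same edges of $E_\alpha$ covered and provides a path to $h$. By a recursion of length at most $\theta^+$, choose one such component for every edge of $M$ that leads from a hub $h\in H_\alpha$ to $Y_{\alpha+1}$, so that the chosen components are edge-disjoint. After the replacements, all edges of $M$ entering $Y_{\alpha+1}$ are linked, within $M$ and the $\alpha$th layer, from edges entering $Y_\alpha$.

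The layer of a vertex of $M$ has its index in $M$. Backward concatenation of these linkages therefore links $\inn(v)\cap M$ from $A$ within $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light} for uncountable limit cardinals]
A \emph{cover} is a linkage with arbitrary initial vertices whose set of last edges is $\inn(v)$. For $x\neq v$, an \emph{$x$-patch} for a cover $\Psi$ is a countable linkage of paths starting in $A$ with two properties. One of its paths ends at $x$ and the others end at $v$. It contains the last edge of every path of $\Psi$ with which it shares an edge.

Call $x$ \emph{good} if for every cover $\Psi$ and every set $Z$ of fewer than $\sigma$ edges there is an $x$-patch for $\Psi$ avoiding $Z$. For every other $x\neq v$, fix a counterexample $(\Psi_x,Z_x)$ and put $c(x)=(|Z_x|+\aleph_0)^+$. Put $c(x)=\aleph_0$ elsewhere. All values of $c$ are less than $\sigma$, so Lemma \ref{virtual} provides a $c$-virtual linkage $\Phi$ for $\inn(v)$.

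We claim that all its hubs are good. Otherwise choose a hub $x$ that is not good, with $c(x)$ minimal. Every hub $y$ that is not good is the end of at least $c(x)$ paths of $\Phi$. Hence uncountably many components of $\Phi$ and $\Psi_x$ avoid $Z_x$ and contain a path of $\Phi$ ending at $y$. Choose such a component for $x$, and in it a path $P$ ending at $x$. Whenever a path of $\Phi$ in a chosen component starts at a hub $y$ that is not good, choose a new such component for $y$, and assign to our path a path of $\Phi$ in it that ends at $y$. This closes off after countably many choices.

Using the assignment, extend backwards $P$ and all paths of $\Phi$ in chosen components that end at $v$. We obtain a countable linkage whose paths start in $A$ or at good hubs. It contains the last edge of every path of $\Psi_x$ in a chosen component. For each path that starts at a good hub $y$, take a $y$-patch for $\Psi_x$, where these patches avoid $Z_x$, the chosen components and each other. Add the patches to our linkage, joining the corresponding paths at $y$. The result is an $x$-patch for $\Psi_x$ that avoids $Z_x$. This contradiction proves the claim.

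Let $\Psi$ be the cover formed by the paths of $\Phi$ ending at $v$. Every hub $h$ has a family of $\sigma$ pairwise edge-disjoint $h$-patches for $\Psi$. Let $M$ be a $\sigma$-model containing $\Psi$ and these families. Go through the paths of $\Psi$ in $M$ in order type at most $\sigma$. Skip a path if its last edge lies on a patch chosen earlier, and keep it otherwise. If a kept path starts at a hub $h$, choose an $h$-patch in $M$ that avoids this path, the earlier kept paths and the earlier patches, and use it to extend the path back to $A$. A kept path meets no earlier patch, by the definition of a patch. So the extended kept paths and the paths of the patches that end at $v$ together link $\inn(v)\cap M$ within $M$.
\end{proof}

The countable case uses waves, as in Aharoni's proof of the countable Erd\H os--Menger theorem \cite{Aha}.

\begin{proof}[Proof of Theorem \ref{light} for $\sigma=\omega$]
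Let $J\subseteq\inn(v)$ be countable. Contract $A$ to a root $r$ and delete the other ingoing edges of $v$. Then $v$ is still $\omega$-reduced. All digraphs in this proof have root $r$ and countably many edges entering $v$.

A \emph{wave} is a fillable set $Y\ni v$ together with a linkage that fills it. Its \emph{surplus} is the set of edges leaving $r$ that this linkage does not use. A digraph is \emph{thrifty} if every wave has finite surplus. It is \emph{loose} if the set of all non-root vertices is the only fillable set containing $v$. A linkage from $r$ to $v$ is \emph{full} if it uses every edge leaving $r$. A loose digraph is thrifty, and it has a full linkage by Theorem \ref{menger}.

The intersection of a well-ordered decreasing sequence of fillable sets is fillable, by backward concatenation as in Lemma \ref{virtual} (see also \cite[Lemma 3.1]{JJ}). Hence there is always a minimal fillable set containing $v$. Contracting its complement to $r$ gives a loose digraph. We will show that a loose digraph has a full linkage with finite load at every vertex other than $v$. In our digraph the minimal fillable set is then an $\omega$-light bubble. So it equals $\{v\}$, which means that $J$ is linkable.

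\begin{claim}\label{thrifty}
A thrifty digraph $N$ remains thrifty after deleting one edge, or after deleting $\out(h)$ for one vertex $h\notin\{r,v\}$.
\end{claim}

\begin{proof}
In the first case let $h$ be the tail of the edge. Suppose that the smaller digraph has a wave $(Y,\cW)$ with infinite surplus. We may assume $h\notin Y+r$. Indeed, in the first case we otherwise get a wave of $N$ with infinite surplus at once, and in the second case we can remove $h$ from $Y$. Consider the residual digraph of $\cW$ in the smaller digraph, restricted to the complement of $Y$.

Suppose that it has a finite $r$--$h$ cut. After finitely many augmentations $h$ is unreachable. Then $Y$ together with the unreachable vertices gives a wave of $N$ with infinite surplus.

Otherwise there are infinitely many edge-disjoint residual $r\to h$ paths. Infinitely many of them meet pairwise disjoint sets of paths of $\cW$. Augment along every second one of these. The new linkage still fills $Y$ in the smaller digraph, has infinitely many further paths ending at $h$, and leaves infinitely many edges at $r$ unused. Apply Theorem \ref{menger} in $N$ with the complement of $Y$ as the root set. This gives a set $Y'\subseteq Y$ containing $v$ that is filled by countably many paths starting with edges of $\inn_N(Y)$. Each of these first edges is a last edge of our linkage or leaves $h$. Concatenation yields a wave of $N$ with infinite surplus. Both cases are contradictory.
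\end{proof}

\begin{claim}\label{finite}
If a thrifty digraph has a full linkage and $h\notin\{r,v\}$, then it has a full linkage with finite load at $h$.
\end{claim}

\begin{proof}
Let $Y\ni v$ be a minimal fillable set. By Theorem \ref{pym}, it is filled by a linkage $\cW$ that uses every edge leaving $r$. This linkage is countable. It has finite load at each $x\notin Y$, for otherwise we could attach all its terminal segments from $x$ to every second initial segment, creating infinite surplus.

Let $N'$ be the loose digraph obtained by contracting the complement of $Y$. If $h\notin Y$, continue $\cW$ by any full linkage of $N'$. If $h\in Y$, then $N'-\out(h)$ is thrifty by Claim \ref{thrifty}. Theorem \ref{menger} therefore gives a linkage from $r$ to $v$ in $N'$ that avoids $h$ and misses only finitely many edges leaving $r$. As long as it misses one, $v$ is reachable in its residual digraph in $N'$, because $N'$ is loose. Finitely many augmentations make it full, and we continue $\cW$ by the result.
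\end{proof}

Now start with a loose digraph and repeat the following step $\omega$ times. Pick a vertex $h\notin\{r,v\}$ and apply Claim \ref{finite}. Select the finitely many paths through $h$, and also the path that starts with the first remaining edge in a fixed enumeration of $\out(r)$. Delete the edges of the selected paths and $\out(h)$. The remaining digraph is thrifty by Claim \ref{thrifty}, and the unselected paths form a full linkage in it. By bookkeeping, every inner vertex of a selected path is picked as $h$ at some step. The selected paths form the required linkage.
\end{proof}

\subsection{Making small sets linkable}

From now on $\kappa$, $G$, $A$, $U$ and $O$ are as in Lemma \ref{block}. We maintain a current digraph $L$, initially $G$, and a set $\Pi$ of \textbf{protected} edges, initially $O$. Protected edges are never deleted. To protect a linkage constructed for $v$ means to add to $\Pi$ those of its edges that do not enter $v$. We write $\pi(v)$ for the load of $\Pi$ at $v$.

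Let $v\in U$, let $A'\supseteq A$ avoid $v$, and let $\sigma$ be infinite. Suppose that $\Pi\cap\inn_L(v)$ is linkable from $A'$ and that $\pi(v)<\sigma$. To \textbf{trim} $v$ over $A'$ with bound $\sigma$, take the largest $\sigma$-light $v$-bubble $X$ over $A'$. By Theorem \ref{pym} it has a $\sigma$-light witness that uses $\Pi\cap\inn_L(v)$. Protect this witness and delete the ingoing edges of $v$ that it does not use. Their tails lie in $X$, so $X$ is a certificate for them. Trimming without a bound is defined in the same way, using the largest bubble.

A certificate $X$ at $v$ can be damaged only by a later deletion of edges entering $v$. If these have a certificate $Y$, then $X\cup Y$ is again a certificate: follow the old witness until it first enters $Y$, and then the new one. Thus all deleted edges keep certificates over $A$ with protected witnesses, and Lemma \ref{persist} applies with $|K|\leq\pi(v)$.

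Put $\nu(x,v)=\lambda_{G-v}(A,x)$. Call $v$ \textbf{$\tau$-safe} if $\inn_L(v)$ is the set of last edges of a protected linkage whose paths start in $A$ or at vertices $x$ with $\nu(x,v)\geq\tau$. This property is never lost. By Lemma \ref{persist}(i), if $\pi(v)<\tau$ then any fewer than $\tau$ of these paths can be extended back to $A$ one at a time. Together with Lemma \ref{persist}(ii), this gives:
\begin{quote}
$(*)$ Let $\pi(v)<\tau$, where $v$ is $\tau$-safe or $\tau=\omega$. Then every subset of $\inn_L(v)$ of size less than $\tau$ is linkable from $A$ in $L$.
\end{quote}

\begin{lem}\label{clean}
Let $t$ assign to each vertex of $U$ an uncountable regular cardinal at most $\kappa$. Suppose that $t(w)\leq t(x)$ whenever $w,x\in U$ are distinct and $\nu(x,w)<\kappa$. Then, trimming each vertex finitely often, we can achieve that every $v\in U$ is $t(v)$-safe and has $\pi(v)<t(v)$.
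\end{lem}

\begin{proof}
For distinct $w,x\in U$ write $w\prec x$ if $\nu(x,w)<t(x)$. In this case $\kappa$ paths of a largest linkage from $A$ to $x$ pass through $w$, so $\nu(w,x)=\kappa$ and $x\not\prec w$. For distinct $w,x,y$, counting separately the paths that avoid $x$ and those that meet it gives
\begin{equation}\label{triangle}
\nu(y,w)\leq\nu(y,x)+\nu(x,w).
\end{equation}
Hence $\prec$ is a strict partial order. Every $x$ has finitely many predecessors. Otherwise, since $t(x)$ is regular and uncountable, some path in a linkage of size $\kappa$ from $A$ to $x$ would pass through infinitely many of them. Fix a well-order of $U$ that extends $\prec$. A \emph{sweep} treats vertices in this order.

For infinite $\tau\leq t(v)$, let $A_v^\tau$ consist of $A$ and all $x\in U-v$ except those with $v\prec x$ and $\nu(x,v)<\tau$. By the assumption on $t$, every $x\in A_v^\tau\setminus A$ has $\nu(x,v)\geq\tau$. To \emph{secure $v$ at $\tau$}, trim $v$ over $A_v^\tau$ without a bound, and also protect a linkage that fills the bubble and has no inner vertex in $A_v^\tau$. This makes $v$ $\tau$-safe.

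The combined linkage enters a vertex $x\in U-v$ only if $v\prec x$ and $\nu(x,v)<\tau$. Its load at such an $x$ is at most $\nu(x,v)$. To see this, note that the side of a minimum $A$--$x$ cut of $G-v$ that contains $x$ is disjoint from $A_v^\tau$.

Let $S(x)$ be the finite set of infinite values of $\nu(u,w)$ with $w\prec u\preceq x$. Then $x\prec y$ implies $S(x)\subseteq S(y)$, and $\sigma\in S(x)$ implies $\sigma^+\leq t(x)$. We perform one stage for each infinite cardinal $\sigma<\kappa$, in increasing order. The vertices $x$ with $\sigma\in S(x)$ take part in stage $\sigma$. Between stages we maintain the following.
\begin{quote}
If $s$ is the last stage in which $x$ has taken part, then $x$ is $s^+$-safe and $\pi(x)\leq s$. If there is no such stage, then $\pi(x)$ is finite.
\end{quote}
Treating a vertex will increase $\pi$ on $U$ only at its successors, which also take part. Stage $\sigma$ consists of three sweeps through its participants.

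\emph{First sweep: secure each $x$ at $\sigma$.} A predecessor $w$ adds at most $\nu(x,w)$ to $\pi(x)$, and only if $\nu(x,w)<\sigma$. This value is finite or is an earlier stage of $x$. So the maintained bound on $\pi(x)$ still holds when $x$ is treated, and $(*)$ permits the trimming. Afterwards $x$ is $\sigma$-safe and $\pi(x)<\sigma$.

\emph{Second sweep: trim each $x$ over $A_x^{\sigma^+}$ with bound $\sigma$.} The finitely many predecessors of $x$ leave $\pi(x)<\sigma$, so $(*)$ applies again. If $y\in U\setminus A_x^{\sigma^+}$ takes part, then $A_y^{\sigma^+}\supseteq A_x^{\sigma^+}$ by \eqref{triangle}. Lemma \ref{stable} shows that at the end of this sweep the bubble $X$ used for $x$ is still the largest $\sigma$-light one over $A_x^{\sigma^+}$. Apply Theorem \ref{light} in $L/X$ and continue the paths along the witness for $X$. We conclude that every set of at most $\sigma$ edges entering $x$ is linkable from $A_x^{\sigma^+}$.

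\emph{Third sweep: secure each $x$ at $\sigma^+$.} When $x$ is treated we have $\pi(x)\leq\sigma$. The vertices treated earlier in this sweep lie in $A_x^{\sigma^+}$, so deletions at them do not affect linkability from this set. Hence the trimming is possible, and it restores the maintained condition.

After all stages, make a last sweep through $U$ in which each $x$ is secured at $t(x)$. A predecessor $w$ adds at most $\nu(x,w)$ to $\pi(x)$, and this value is finite or belongs to $S(x)$. So the maintained bound on $\pi(x)$ persists, and $(*)$ permits the trimming. In the end $x$ is $t(x)$-safe, and $\pi(x)$ is finite or at most $\max S(x)<t(x)$.
\end{proof}

\subsection{Digraphs of size $\kappa$}

\begin{proof}[Proof of Lemma \ref{block} for regular $\kappa$]
If $\kappa$ is uncountable, first apply Lemma \ref{clean} with $t=\kappa$. Then go through $U$ in order type at most $\kappa$, trimming each vertex over $A$ with bound $\kappa$. By regularity $\pi(v)<\kappa$ when $v$ is reached, so $(*)$ permits this. Let $F$ be the final digraph. All deleted edges have certificates in $F$.

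Let $X$ be the bubble used in the last trimming of $v$. By Lemma \ref{stable} it is the largest $\kappa$-light $v$-bubble of $F$. Since $F$ has at most $\kappa$ edges, Theorem \ref{light} shows that $X$ is fillable in $F$. The last edges of its witness form $\inn_F(v)$, so this set is linkable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block} for singular $\kappa$]
Choose regular cardinals $\kappa_i<\kappa$ $(i<\cf\kappa)$, cofinal in $\kappa$, such that
\[ \kappa_i>\kappa_i^-:=\cf\kappa+\sum_{j<i}\kappa_j. \]
For given $x\in U$ and $i$, only finitely many $w\in U$ have $\nu(x,w)<\kappa_i$, by the argument in Lemma \ref{clean}. We can therefore write $U$ as an increasing union of sets $U_i$ with $|U_i|\leq\kappa_i$ such that $x\in U_i$, $w\in U$ and $\nu(x,w)<\kappa$ imply $w\in U_i$. Apply Lemma \ref{clean} with $t(x)=\kappa_i^+$, where $i$ is least with $x\in U_i$.

We proceed in rounds $i<\cf\kappa$. At the end of round $i$ the vertices of $U_i$ will be \emph{active}. An active vertex $v$ carries a bubble $X_v$ over $A$ with a protected witness $\cP_v$. This is a certificate for all edges deleted at $v$ during the rounds. We ensure the following.
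\begin{enumerate}
\item[(a)] The linkages protected in round $i$ have total load at most $\kappa_i$ at every vertex, where we do not count the edges entering the vertex for which a linkage was constructed.
\item[(b)] At the end of round $i$, every $v\in U_i$ has a protected $\kappa_i$-virtual linkage for $\inn_L(v)$.
\end{enumerate}
When edges entering $v$ are deleted later, we discard the corresponding paths of its virtual linkages. What remains are virtual linkages for the new set $\inn_L(v)$.

The bubble $X_v$ will only grow, and each path of the new witness will end with a path of the old one. At a limit step we replace $X_v$ by the union of its earlier values. An edge entering the union enters all sufficiently late values, and from then on its path does not change. These paths form the new witness $\cP_v$. Its load at a vertex is at most the load that the witness had when this vertex joined $X_v$.

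Consider round $i$. Let $N=\bigcup_{j<i}U_j$, so that $|N|\leq\kappa_i^-$. For $\kappa_i^-\leq\theta\leq\kappa_i$ let
\[ c_\theta(x)=\theta \quad\text{for } x\in N,\qquad c_\theta(x)=\kappa_i \quad\text{for } x\notin N. \]
We say \emph{$\theta$-admissible} for $c_\theta^+$-light. A \emph{$\theta$-pass} can be made when, for every $v\in N$, the set $\inn_L(v)$ is $\theta$-free, $\pi(v)\leq\theta$ and $\cP_v$ is $\theta$-admissible. It has three steps, each made for all $v\in N$ simultaneously.
\begin{enumerate}
\item Replace $X_v$ by the largest $\theta$-admissible $v$-bubble. By Lemma \ref{union}, choose a $\theta$-admissible witness $\cP_v$ whose paths end with paths of the old witness, and protect it. We still have $\pi(v)\leq\theta$.

\item Take one $\theta$-model $M$ that contains, for each $v\in N$, the linkage $\cP_v$, the set $\Pi\cap\inn_L(v)$ and a parameter for the $\theta$-freeness of $\inn_L(v)$. Delete every edge entering $v$ that lies neither in $M$ nor on $\cP_v$. No protected edge and no edge of $M$ is deleted, and $X_v$ is a certificate for the deleted edges. By Lemma \ref{stable}, $X_v$ remains the largest $\theta$-admissible bubble.

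\item Take a linkage within $M$ from $A$ onto $\inn_L(v)\cap M$. Its terminal segments from the last edges entering $X_v$, together with the paths of $\cP_v$ outside $M$, form a linkage $\cR_v$. It leads from a subset of $\inn_L(X_v)$ onto $\inn_L(v)$ inside $X_v$, with load at most $c_\theta(x)$ at each $x\neq v$. Lemma \ref{virtual} gives a $c_\theta$-virtual linkage in $L/X_v$. Continue it along $\cR_v$, discarding the paths to $X_v$ that have no continuation. Protect the resulting $c_\theta$-virtual linkage for $\inn_L(v)$.
\end{enumerate}

If $N\neq\varnothing$, we make a transfinite sequence of passes with strictly increasing values of $\theta$, from $\kappa_i^-$ up to $\kappa_i$. We will see that there are at most $\kappa_i^-$ passes. So $\pi(v)\leq\theta$ and the admissibility of $\cP_v$ hold before each pass, by Lemma \ref{clean}, by (a) for the earlier rounds, and by the load bounds in the earlier passes. Only the freeness has to be checked.

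The first pass has $\theta=\kappa_i^-$. If $i=j+1$, then $\theta=\kappa_j$, and if $i$ is a limit, then $\theta$ is singular. In both cases freeness follows from (b) and Lemma \ref{compact}.

Suppose that we have just made a $\theta$-pass with $\theta<\kappa_i$. Let $\theta'$ be the least cardinal in $(\theta,\kappa_i]$ such that $\theta'=\kappa_i$ or some $v\in N$ has a $\theta'$-admissible bubble larger than $X_v$. Then each $v\in N$ is $c_\eta^+$-reduced in $L/X_v$ for all $\eta\in[\theta,\theta')$. If $\theta'$ is regular, then the loads of a $\theta'$-light witness are bounded on $N$ by some such $\eta$. So $v$ is $\theta'$-reduced in $L/X_v$, and Theorem \ref{light} applies. If $\theta'$ is singular, then Lemmas \ref{virtual} and \ref{compact}(ii) apply. Either way $\inn_L(X_v)$ is $\theta'$-free in $L/X_v$. Continuing along $\cR_v$ shows that $\inn_L(v)$ is $\theta'$-free, and we make a $\theta'$-pass.

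If $\theta'<\kappa_i$, this pass adds a vertex of $N$ to some $X_v$. Indeed, some $X_v$ grows, and if it gained no vertex of $N$, then its new witness would be $\theta$-admissible. Since $|N|\leq\kappa_i^-$, this can happen at most $\kappa_i^-$ times, which gives the promised bound on the number of passes.

At a limit step let $\theta$ be the supremum of the earlier values. Its cofinality is at most $\kappa_i^-$, so it is singular and less than $\kappa_i$. The protected virtual linkages and Lemma \ref{compact}(ii) show that each $\inn_L(v)$ is $\theta$-free, and we make a $\theta$-pass. The sequence therefore ends with a $\kappa_i$-pass.

To finish round $i$, go through the vertices $v\in U_i\setminus N$ one at a time. Each is $\kappa_i^+$-safe and has $\pi(v)\leq\kappa_i$. By $(*)$ we can trim it over $A$ with bound $\kappa_i^+$, which defines $X_v$ and $\cP_v$. Lemma \ref{virtual} in $L/X_v$, followed by $\cP_v$, gives a $\kappa_i$-virtual linkage for $\inn_L(v)$, and we protect it. Now (a) and (b) hold for round $i$.

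Let $F$ be the digraph left after all rounds. The final bubbles $X_v$, united with the certificates from Lemma \ref{clean}, are certificates for all deleted edges. For every $v\in U$ and all sufficiently large $i$, the set $\inn_F(v)$ has a $\kappa_i$-virtual linkage in $F$. By Lemma \ref{compact}(ii) it is $\kappa$-free. It has size at most $\kappa$, so it is linkable.
\end{proof}

\section{Open problems}

\subsection{Extending an arbitrary flame}

Theorem \ref{main} proves the existence assertion in the conjecture of Jo\'o and Tao. It proves their stronger extension assertion only for flames with finite indegrees.

\begin{conj}[Jo\'o and Tao \cite{JT}]
Every flame in a rooted digraph extends to a large flame.
\end{conj}

For an arbitrary $F_0$, our approach would need every small set of edges entering $v$ to be linkable together with $\inn_{F_0}(v)$. The proof of Lemma \ref{clean} rests on each vertex having finitely many predecessors. We know of no analogue of this when connectivity is measured relative to $F_0$.

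\subsection{Flames with capacities}

Parallel edges model integer and infinite capacities. For finite digraphs, Theorem \ref{lovasz} also holds with real capacities \cite{Gre}. By a flow we mean here a nonnegative weighting of $r\to v$ paths that respects the capacities.

\begin{ques}
Let $D$ be a rooted digraph with nonnegative real capacities $c$. Is there a capacity function $f\leq c$ such that, for every $v\neq r$, some flow respecting $f$ saturates with respect to $f$ all edges entering $v$, and saturates with respect to $c$ an $r$--$v$ cut that each of its paths crosses exactly once?
\end{ques}

\end{document}
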